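\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{defi}[thm]{\bf Definition}
\newtheorem{rmq}[thm]{\bf Remark}

\title{Divergence of the Chapman--Enskog expansion for the Boltzmann equation:\\ dispersion relations and fast particles}
\author{Claude}
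\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McLennan proved in 1965 that the Chapman--Enskog expansion of the linearized Boltzmann equation converges for hard spheres. We prove that it diverges for every inverse power potential $r^{-p}$, $p>1$, with or without angular cutoff, and we find the exact rate. The coefficients have Gevrey order $1/p$ without cutoff, and $2/p$ with cutoff. The same holds for the dispersion relations of the sound and heat modes. The divergence is caused by rare fast particles, whose free path is unbounded. The proof weighs their contribution against their Gaussian rarity by means of a Phragm\'en--Lindel\"of argument.
\end{abstract}

\section{Introduction}

This paper is concerned with the hydrodynamic expansion of the linearized Boltzmann equation,
\begin{equation}\label{eq:boltz}
\partial_t h+v_1\partial_x h=Lh\,,\qquad
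Lh(v)=\int_{\R^3}\int_{\mathbb S^2}B\,M(v_*)\left(h'+h'_*-h-h_*\right)d\sigma\,dv_*\,.
\end{equation}
Here $(t,x,v)\in\R_+\times\R\times\R^3$, the equilibrium is $M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$, and $Mh$ is the perturbation of the density. As usual $h'=h(v')$, $h_*=h(v_*)$, $h_*'=h(v_*')$, with $v',v_*'=\frac12(v+v_*\pm|v-v_*|\sigma)$. The collision kernel is
\[
B=|v-v_*|^\gamma\,b(\theta)\,,\qquad -3<\gamma\le1\,,
\]
where $\theta$ is the angle between $\sigma$ and $v-v_*$. After the usual symmetrization, $b$ is supported in $(0,\pi/2]$. We assume that one of the following holds on this interval:
\begin{itemize}
\item \emph{(cutoff)} $b$ lies between two positive constants. We then set $s=0$.
\item \emph{(no cutoff)} For some $s\in(0,1)$, the function $\theta^{2+2s}b(\theta)$ lies between two positive constants and has a limit at $\theta=0$.
\end{itemize}
Hard spheres correspond to $\gamma=1$, $s=0$. The repulsive potential $r^{-p}$, $p>1$, corresponds to $\gamma=1-4/p$ and $s=1/p$, see \cite{Villani}. Its cutoff version has the same $\gamma$, and $s=0$.

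Let $P$ be the orthogonal projection of $L^2(M\,dv)$ onto the collision invariants. We consider longitudinal perturbations, which are those invariant under rotations about the $v_1$ axis. The fluid part $U=Ph$ then belongs to $N_0=\operatorname{span}(1,v_1,|v|^2)$. The method of Chapman and Enskog \cite{CC} seeks a closed equation for $U$,
\begin{equation}\label{eq:CE}
h=\sum_{n\ge0}\Phi_n(-\partial_x)^nU\,,\qquad \partial_tU=\sum_{n\ge1}A_n(-\partial_x)^nU\,,
\end{equation}
with $\Phi_0=\mathrm{Id}$ and $P\Phi_n=0$ for $n\ge1$. Inserting \eqref{eq:CE} into \eqref{eq:boltz} determines the coefficients one after the other. The $3\times3$ matrices $A_1,A_2,A_3,A_4$ give the linearized Euler, Navier--Stokes, Burnett and super-Burnett equations. The system \eqref{eq:CE} is diagonalized by the formal solutions $e^{\lambda(z)t-zx}h(z,v)$ of \eqref{eq:boltz}, which we now define.

\begin{defi}\label{def:mode}
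A \emph{mode} is a pair of real formal series $\lambda(z)=\sum_{n\ge1}\lambda_nz^n$ and $h(z)=\sum_{n\ge0}h_nz^n$ such that $(L+zv_1)h(z)=\lambda(z)h(z)$, that is
\begin{equation}\label{eq:rec}
-Lh_n=v_1h_{n-1}-\sum_{j=1}^n\lambda_jh_{n-j}\,,\qquad n\ge1\,.
\end{equation}
We require that $h_0$ is a unit vector of $N_0$, and that the other $h_n$ are longitudinal and orthogonal to $h_0$ in $L^2(M\,dv)$. The series $\lambda(z)$ is the \emph{dispersion relation} of the mode.
\end{defi}

Up to sign there are three modes. The heat mode has $\lambda_1=0$ and $h_0\propto|v|^2-5$. The sound modes have $\lambda_1=\pm\sqrt{5/3}$ and $h_0\propto|v|^2\pm\sqrt{15}\,v_1$.

Whether these series converge is an old question. We refer to Wang Chang and Uhlenbeck \cite{WU} for the dispersion of sound, to Grad \cite{Grad} for the asymptotic character of the expansion, and to \cite{GK} for its place in Hilbert's sixth problem. McLennan \cite{McLennan} proved convergence for hard spheres. In that case multiplication by $v_1$ is bounded relative to $L$, and analytic perturbation theory applies. For cutoff hard potentials, Ellis and Pinsky \cite{EP} showed that the hydrodynamic eigenvalues are $\mathcal C^\infty$ functions of the wave number, with Taylor series $\lambda(z)$. Expansions of finite order without cutoff are given in \cite{YY}.

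Divergence has long been suspected, and it is known for simplified collision operators. Santos, Brey and Dufty \cite{SBD} obtained it for the uniform shear flow of the BGK model. More recently, Gavassino \cite{Gavassino} and Kogelbauer and Karlin \cite{KK} obtained it for linear relaxation models. These works rest on explicit formulas. We know of no earlier proof of divergence for the Boltzmann operator in \eqref{eq:boltz}, and of no earlier determination of the rate.

Our approach comes from the work of Bouin, Calvez and Nadin \cite{BCN} on a kinetic Fisher--KPP equation. They noticed that exponential solutions $e^{-z(x-ct)}F(v)$ cease to be admissible when the velocities are unbounded, although the diffusion limit is unaffected. They then found the spreading rate $t^{3/2}$ by balancing the long flight of a fast particle against its Gaussian weight. We show that the same balance governs the Chapman--Enskog expansion. Their main tool is the comparison principle, which fails for \eqref{eq:boltz}. We replace it with the maximum principle in the complex variable $z$.

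\subsection*{Upper bound for the coefficients.}

Throughout the paper we set
\[
\eta=\gamma+2s\,,\qquad a=\max\left(\frac{1-\gamma-2s}{2},0\right),\qquad \jp v=(1+|v|^2)^{1/2}\,.
\]
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and the norm of $L^2(M\,dv)$, and $\|h\|_\beta=\|\jp v^{\beta/2}h\|$. The space $L^2(B_R)$, on the ball of radius $R$, is always taken with the Lebesgue measure.

\begin{prop}\label{prop:upper}
The three modes are well defined. There exist $\kappa,C>0$ such that for all $n\ge0$,
\begin{equation}\label{eq:upper}
|\lambda_{n+1}|+\|e^{\kappa|v|^2}h_n\|_\eta\le C^{n+1}\,n!^{\,a}\,.
\end{equation}
\end{prop}

When $\gamma+2s\ge1$ the series thus converge for small $z$, for the reason found by McLennan.

\subsection*{Divergence of the expansion.}

Our main result is that the exponent $a$ cannot be lowered.

\begin{thm}\label{thm:main}
Assume that $\gamma+2s<1$ and $\gamma+4s<2$. Then, for each of the three modes,
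\[
\limsup_{n\to\infty}\frac{\log|\lambda_n|}{n\log n}
=\limsup_{n\to\infty}\frac{\log|A_n|}{n\log n}
=\frac{1-\gamma-2s}{2}>0\,.
\]
In particular the series $\sum\lambda_nz^n$ and $\sum A_nz^n$ diverge for every $z\ne0$.
\end{thm}

The second assumption follows from the first when $s\le1/2$. Inverse power potentials satisfy both, since $\gamma+4s=1$.

\begin{cor}\label{cor:power}
For every potential $r^{-p}$ with $p>1$, the Chapman--Enskog expansion \eqref{eq:CE} diverges at every nonzero wave number. The limit in Theorem \ref{thm:main} is $1/p$ without cutoff, and $2/p$ with cutoff.
\end{cor}

Hence hard spheres ($p=\infty$) are the only member of this family for which the expansion converges. For Maxwell molecules the exponent is $1/4$.

\begin{rmq}
We prove no lower bound for the transverse shear modes, for the Landau operator, or in the range $\gamma+2s<1$, $\gamma+4s\ge2$. This range contains no inverse power potential.
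\end{rmq}

\subsection*{The contribution of fast particles.}

A particle with large speed $|v|$ travels a distance of order $|v|^{1-\gamma}$ before it is deflected. One therefore expects each derivative in \eqref{eq:CE} to bring a factor $|v|^{1-\gamma}$. Against the Gaussian weight, the $n$th power of this factor is largest at $|v|^2\approx n$, which suggests the rate $n!^{(1-\gamma)/2}$. Grazing collisions reduce it by $n!^{\,s}$.

Since $L$ has no sign, it is hard to rule out cancellations at $|v|^2\approx n$ directly. We avoid this region with two statements in which $n$ is \emph{fixed} and $|v|\to\infty$. The first one says that the long flights do not cancel.

\begin{prop}\label{prop:fast}
Assume that $\gamma<1$, and let $\alpha_n=2+n(1-\gamma)$. For each mode and each $n\ge0$,
\[
0<\limsup_{R\to\infty}R^{-\alpha_n-3/2}\,\|h_n\|_{L^2(B_R)}<\infty\,.
\]
\end{prop}

The second one says that a better bound on the dispersion relation would force shorter flights.

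\begin{prop}\label{prop:slow}
Under the assumptions of Theorem \ref{thm:main}, suppose that a mode satisfies $|\lambda_n|\le C^n n!^{\,a'}$ for all $n\ge 1$, with $a'<a$. Then there exist $\alpha>0$ and $\tau<1-\gamma$ such that
\[
(\forall n\ge0)\ (\forall R\ge1)\qquad \|h_n\|_{L^2(B_R)}\le C_n\,R^{\alpha+n\tau+3/2}\,.
\]
\end{prop}

The two conclusions are incompatible for large $n$, and Theorem \ref{thm:main} will follow.

\section{Preliminary results}

We split $L=L_1+L_2$, where
\[
L_1h=\iint BM_*(h'-h)\,d\sigma dv_*\,,\qquad L_2h=\iint BM_*(h'_*-h_*)\,d\sigma dv_*\,.
\]
Integrals over $\sigma$ are computed first in the azimuth, then in $\theta$. Both operators are symmetric on $\mathcal C_c^\infty\subset L^2(M\,dv)$. We denote by $\E$ and $\E_1$ the forms of $-L$ and $-L_1$, so that
\[
\E_1(h)=\frac12\iiint BMM_*|h'-h|^2\,d\sigma dv_*dv\,.
\]
Let $D$ be the closure of $\mathcal C^\infty_c$ for the norm $\|h\|_D^2=\E_1(h)+\|h\|_\eta^2$. It contains the polynomials. It is stable under multiplication by $\mathcal C_c^\infty$ functions, because
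\begin{equation}\label{eq:angular}
\int b(\theta)\min\left(1,|v-v_*|^2\theta^2\right)d\sigma\le C\jp{v-v_*}^{2s}\,.
\end{equation}
All equations involving $L$, including \eqref{eq:rec}, are understood weakly in $D$. We use the following known estimate. See \cite{Mouhot} for the cutoff case and \cite{GS,AMUXY} for the other one.

\begin{prop}[Coercivity]\label{prop:coer}
There exists $c>0$ such that $\E(h)\ge c\,\|h-Ph\|_\eta^2$ for all $h\in\mathcal C_c^\infty$.
\end{prop}

To measure polynomial growth we introduce the spaces
\[
X_\alpha=L^2\left(\R^3,\jp v^{-2\alpha-3}dv\right).
\]
For $Y\ge1$ we single out in $L_2$ the collisions where the target receives a large recoil:
\[
L_2=\cR_Y+\cN_Y\,,\qquad \cR_Yh=\iint BM_*\,h'_*\,\one_{|v'_*-v_*|>Y}\,d\sigma dv_*\,.
\]
The next Lemma is of a standard type (compare \cite{AMUXY}). It rests on the Carleman representation and on the cancellation lemma of \cite{ADVW}.

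\begin{lem}\label{lem:L2}
For every $\beta>\eta$ one has $\|\cN_Yh\|_{X_\beta}\le C_{Y,\beta}\|M^{1/8}h\|$. Moreover, there exists $\delta_0\in(0,1/8)$ such that
\begin{equation}\label{eq:L2}
|\langle L_2h,g\rangle|\le C\,\|M^{\delta_0}h\|\,\|M^{\delta_0}g\|\,.
\end{equation}
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:L2}]
Fix $v$, and set $w=v'_*$, $y=v_*-w$, $d=|v-w|$. Then $y\perp(v-w)$ and $|y|=d\tan(\theta/2)\le d$. In these variables $B\,d\sigma dv_*=k\,dy\,dw$, with $k=4d^{-1}(d^2+|y|^2)^{(\gamma-1)/2}b(\theta)$. For fixed $w$, the measure $k\,dy$ corresponds to $d^\gamma\cos^{-3-\gamma}(\theta/2)\,b\,d\sigma$. Hence $L_2$ has the following kernel with respect to $dw$:
\[
\int k\left(M(w+y)-M(w)\right)dy+d^\gamma M(w)\int b\left(\cos^{-3-\gamma}(\theta/2)-1\right)d\sigma\,.
\]
The last integral is finite, and $\int k\min(1,|y|^2)\,dy\le Cd^\gamma\jp d^{2s}$. For $|y|\le Y$ we expand $M(w+y)$ to second order; the first order term is odd in $y$. It follows that the kernel of $\cN_Y$ is bounded by
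\[
C_Y\,d^\gamma\jp d^{2s}M(w)^{3/4}\le C_Y'\left(\one_{d\le1}d^\gamma+\jp v^\eta\jp w^{|\eta|}\right)M(w)^{3/4}\,.
\]
The inequalities of Young and Cauchy--Schwarz give the first claim, as well as \eqref{eq:L2} for $\cN_1$. For $\cR_1$ we use the orthogonality of $y$ and $v-w$, and $|y|\le d$:
\[
\Big(\frac{M(v)}{M(w)}\Big)^{1/2}M(w+y)=C\exp\Big(-\frac12\Big|\frac{v+w}2+y\Big|^2-\frac{d^2}8\Big)\le Ce^{-c(|v|^2+|w|^2)}\,.
\]
Schur's test then gives \eqref{eq:L2} for $\cR_1$.
\end{proof}

By \eqref{eq:L2}, the form $\E$ is continuous on $D$, and Proposition \ref{prop:coer} gives $\E(h)\ge c\|h-Ph\|_D^2$ there. Since the range of $P$ is finite dimensional, we also get
\begin{equation}\label{eq:coerD}
\E(h)+\|\one_{B_1}h\|^2\ge c\,\|h\|_D^2\,.
\end{equation}
The last preliminary result is a weighted estimate in the manner of Agmon \cite{Agmon}. We prove it in the Appendix.

\begin{lem}[Gaussian weights]\label{lem:agmon}
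There exist $\kappa_0\in(0,1/8)$ and $C$ with the following property. Let $W=e^{\phi(|v|^2)}$, where $\phi$ is smooth, $\phi(0)=0$ and $0\le\phi'\le\kappa_0$. If $\|Wf\|_{-\eta}<\infty$ and $Pf=0$, then there is a unique $h\in D$ such that $-Lh=f$ and $Ph=0$. It satisfies $\|Wh\|_\eta\le C\|Wf\|_{-\eta}$.
\end{lem}

\section{Existence and estimates of the modes}

\subsection{Construction of the coefficients.}

\begin{proof}[\bf Proof of Proposition \ref{prop:upper}]
\textbf{\# Step 1.} Write $h_i^\perp=h_i-Ph_i$. Equation \eqref{eq:rec} is solvable at order $1$ exactly when $Pv_1h_0=\lambda_1h_0$. The operator $Pv_1$ is symmetric on $N_0$, with the three simple eigenvalues listed in the Introduction. Fix one of them.

Assume that $h_0,\dots,h_{i-1}$ and $\lambda_1,\dots,\lambda_i$ are known, and that \eqref{eq:rec} is solvable at order $i$. Lemma \ref{lem:agmon} gives $h_i^\perp$. The solvability condition at order $i+1$ reads
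\[
P(v_1-\lambda_1)Ph_i-\lambda_{i+1}h_0=-Pv_1h_i^\perp+\sum_{j=2}^i\lambda_jPh_{i+1-j}\,.
\]
As $\lambda_1$ is simple, this determines $\lambda_{i+1}$ and $Ph_i\perp h_0$, and
\begin{equation}\label{eq:fluid}
|\lambda_{i+1}|+\|Ph_i\|\le C\Big(\|h_i^\perp\|_\eta+\sum_{j=2}^i|\lambda_j|\,\|h_{i+1-j}\|_\eta\Big)\,.
\end{equation}
The norms needed to continue the induction are finite by the next step.

\medskip
\noindent\textbf{\# Step 2.} Fix $n\ge1$ and $\kappa=\kappa_0/2$. The weights
\[
W_k=e^{\kappa|v|^2}\Big(1+\frac{\kappa|v|^2}{(1+a)n}\Big)^{ak}\,,\qquad 0\le k\le n\,,
\]
are admissible in Lemma \ref{lem:agmon}. They satisfy $\jp v^{1-\eta}W_k\le Cn^aW_{k+1}$, and therefore
\[
\|W_k\jp vh\|_{-\eta}\le Cn^a\|W_{k+1}h\|_\eta\,.
\]
Set $y_i=n^{-ai}\left(\|W_{n-i}h_i\|_\eta+|\lambda_{i+1}|\right)$. Lemma \ref{lem:agmon} and \eqref{eq:fluid} give $y_0\le C$ and, for $1\le i\le n$,
\[
y_i\le C\Big(y_{i-1}+\sum_{k+l=i-1}y_ky_l+\sum_{k+l=i,\ k,l\ge1}y_ky_l\Big)\,,
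\]
with $C$ independent of $n$. Thus $y_i$ is bounded by the $i$th Taylor coefficient of the solution of
\[
\mathcal Y=C\left(z(C+\mathcal Y)+z(C+\mathcal Y)^2+\mathcal Y^2\right),\qquad \mathcal Y(0)=0\,.
\]
This solution is analytic near $z=0$ by the implicit function theorem. Taking $i=n$ and using $n^n\le e^nn!$, we obtain \eqref{eq:upper}.
\end{proof}

We record a consequence of \eqref{eq:upper}: for every $\beta\in\R$ and $\rho>0$,
\begin{equation}\label{eq:tail}
\|\one_{|v|>\rho}\,h_n\|_\beta\le C_\beta\,C^n\,n!^{\,a}\,e^{-\kappa\rho^2/2}\,.
\end{equation}

\subsection{From the dispersion relation to the profiles.}

Thanks to the symmetry of $L$, the numbers $\lambda_n$ control the functions $h_n$. Identity \eqref{eq:wigner} below is a variant of Wigner's $2n+1$ rule in perturbation theory.

\begin{lem}\label{lem:profiles}
Let $a'>\max(0,-\eta/4)$. If $|\lambda_n|\le C^nn!^{\,a'}$ for all $n$, then $\|h_n\|_\eta\le C_1^{n+1}n!^{\,a'}$ for some $C_1$.
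\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:profiles}]
Consider the formal series in two variables
\[
E=\sum_{i,j}\E(h_i,h_j)z^i\zeta^j\,,\qquad G=\sum_{i,j}\langle h_i,h_j\rangle z^i\zeta^j\,,\qquad J=\sum_{i,j}\langle v_1h_i,h_j\rangle z^i\zeta^j\,.
\]
By \eqref{eq:rec} and symmetry, $E=zJ-\lambda(z)G=\zeta J-\lambda(\zeta)G$. Eliminating $J$, we find
\[
(\zeta-z)E=\left(z\lambda(\zeta)-\zeta\lambda(z)\right)G=(\zeta-z)\Big(\sum_{i,j\ge1}\lambda_{i+j}z^i\zeta^j\Big)G\,.
\]
We cancel the factor $\zeta-z$ and read off the coefficient of $z^n\zeta^n$:
\begin{equation}\label{eq:wigner}
\E(h_n)=\sum_{i,j=1}^n\lambda_{i+j}\,\langle h_{n-i},h_{n-j}\rangle\,.
\end{equation}
Since $(i+j)!\le2^{i+j}i!\,j!$, coercivity yields $\|h_n^\perp\|_\eta\le\sum_{i=1}^nC^i\,i!^{\,a'}\|h_{n-i}\|$.

Next, we have $\|h_k\|\le C(k+1)^{a'}(1+\|h_k\|_\eta)$. This is clear if $\eta\ge0$. If $\eta<0$, we split the integral at $|v|^2=C'(k+1)\log(k+2)$ with $C'$ large. We use \eqref{eq:tail} outside, and $a'>-\eta/4$ inside.

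Together with \eqref{eq:fluid}, these bounds show that $x_n=1+\|h_n\|_\eta$ satisfies
\[
x_n\le\sum_{i=1}^nC^i\,i!^{\,a'}(n-i+1)^{a'}x_{n-i}\,.
\]
Now $i!\,(n-i+1)!\le n!$ for $1\le i\le n$. Hence $y_n=x_n/n!^{\,a'}$ satisfies $y_n\le\sum_{i=1}^nC^iy_{n-i}$, so that $y_n\le(2C)^ny_0$.
\end{proof}

\section{Resolvent estimates with polynomial weights}

In this Section we bound solutions in the spaces $X_\alpha$. The operator $L$ is not symmetric there, and we need the precise opening of the sector which contains its numerical range. Two classical ideas are used. The first is Povzner's inequality \cite{Povzner}. The second is the addition of a localized absorption in order to change the weight, as in \cite{GMM}. We write $\cc=\cos(\theta/2)$ and $\sn=\sin(\theta/2)$.

\subsection{Collisions with a fixed target.}

Fix $v_*$ and let $u=v-v_*$, $u'=v'-v_*$, $u''=v'_*-v_*$. Then
\begin{equation}\label{eq:geom}
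u'=\cc^2u+\cc\,\sn\,|u|\,\omega\,,\qquad |u'|=\cc|u|\,,\qquad |u''|=\sn|u|\,,
\end{equation}
where the unit vector $\omega\perp u$ is the azimuth of $\sigma$. For fixed $\theta$ and uniformly distributed $\omega$, both transitions $u\to u'$ and $u\to u''$ preserve the measure $d^\times u=|u|^{-3}du$. We denote by $|F|_\times$ the norm of $L^2(d^\times u)$, and by $U_\theta F(u)$ the average of $F(u')$ over $\omega$.

For $\alpha>2$ we define
\[
T_\alpha(F)=\iint b\left(F(u)-\cc^\alpha F(u')\right)\overline{F(u)}\,d\sigma\,d^\times u\,,\qquad
\Delta_\alpha(F)=\frac12\iint b\,\cc^\alpha|F(u')-F(u)|^2d\sigma\,d^\times u\,,
\]
\[
\mu_\alpha=\int b\,(1-\cc^\alpha)\,d\sigma\,,\qquad \nu_\alpha=\int b\,\sn^\alpha\,d\sigma\,.
\]
Since $\cc^2+\sn^2=1$, we have $\mu_\alpha>\nu_\alpha$. Moreover $\mu_\alpha$ increases with $\alpha$, and $\nu_\alpha\to0$ as $\alpha\to\infty$. The invariance of $d^\times u$ gives
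\begin{equation}\label{eq:ReT}
\Re T_\alpha(F)=\Delta_\alpha(F)+\mu_\alpha|F|_\times^2\,.
\end{equation}

If $Y_l$ is a spherical harmonic of degree $l$, then $U_\theta$ multiplies $|u|^{i\xi}Y_l(u/|u|)$ by $\cc^{i\xi}P_l(\cc)$, where $P_l$ is the Legendre polynomial. Thus the Mellin transform and the spherical harmonics diagonalize $T_\alpha$, with multiplier
\[
\mu(\zeta,l)=\int b\left(1-\cc^\zeta P_l(\cc)\right)d\sigma\,,\qquad\zeta=\alpha+i\xi\,.
\]
The following Lemma is proved in the Appendix.

\begin{lem}[Opening of the sector]\label{lem:sector}
Let $\delta\in(\pi s/2,\pi/2)$. If $\Re\zeta$ is large enough, then $|\arg\mu(\zeta,l)|\le\delta$ for all $\Im\zeta\in\R$ and all $l\ge0$.
\end{lem}

By Plancherel's theorem we deduce that, for large $\alpha$,
\begin{equation}\label{eq:ImT}
|\Im T_\alpha(F)|\le\tan\delta\;\Re T_\alpha(F)\,.
\end{equation}
The difference $T_\alpha-T_{\alpha'}$ is a bounded form on $L^2(d^\times u)$. Hence $|T_\alpha(F)|\le C_\alpha\Re T_\alpha(F)$ for every $\alpha>2$.

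\subsection{The full operator.}

\begin{prop}\label{prop:resolvent}
Assume one of the following:
\begin{enumerate}
\item[(i)] $\vartheta_0=0$ and $\alpha>2$;
\item[(ii)] $0<\vartheta_0<\pi(1-s)/2$, and $\alpha$ is large enough, depending on $\vartheta_0$.
\end{enumerate}
For every large enough $K$ there exist $\eps_0,C>0$ with the following property. Let $V(v)$ be complex valued, bounded and compactly supported, with $\Re(e^{i\vartheta}V)\ge-\eps_0\jp v^\gamma$ for some $|\vartheta|\le\vartheta_0$. If $\|f\|_{-\eta}<\infty$, then the equation
\[
\left(-L+K\one_{B_K}+V\right)g=f
\]
has a unique solution $g\in D$, and
\begin{equation}\label{eq:resolvent}
\|g\|_\eta\le C\|f\|_{-\eta}\,,\qquad \|g\|_{X_\alpha}\le C\|f\|_{X_{\alpha+\gamma}}\,.
\end{equation}
\end{prop}

\begin{proof}[\bf Proof of Proposition \ref{prop:resolvent}]
Multiply the equation by $e^{i\vartheta}$. By \eqref{eq:coerD} and $\gamma\le\eta$, the associated form is coercive on $D$ when $\eps_0$ is small. The Lax--Milgram theorem gives existence, uniqueness and the first bound. For the second bound we study
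\[
Q(h)=-\int(Lh)\,\overline h\;m\,dv\,,\qquad m(v)=\jp v^{-2\alpha-3-\gamma}\,,\qquad h\in\mathcal C_c^\infty\,.
\]

\noindent\textbf{\# Step 1: Change of unknown.} For each $v_*$ we set
\[
F(u)=m(v)^{1/2}|u|^{(\gamma+3)/2}h(v)=\varrho(u)\,|u|^{-\alpha}h(v_*+u)\,,\qquad
\varrho(u)=\Big(\frac{|u|}{\jp{v_*+u}}\Big)^{\alpha+(\gamma+3)/2}\,.
\]
Let $\mathbf n(h)=\int M_*|F|_\times^2\,dv_*$ and $\mathbf d(h)=\int M_*\Delta_\alpha(F)\,dv_*$. For any fixed $C$, the integral $\int M_*\jp{v_*}^C|v-v_*|^\gamma dv_*$ is comparable to $\jp v^\gamma$. In particular $\mathbf n(h)$ is comparable to $\|h\|^2_{X_\alpha}$.

We call a term \emph{negligible} if, for every $\eps>0$, it is bounded by $\eps(\mathbf d+\mathbf n)(h)+C_\eps\|h\|^2_{L^2(B_{R_\eps})}$ for some $C_\eps,R_\eps$.

\medskip
\noindent\textbf{\# Step 2: The operator $L_1$.} Let $r=\varrho(u)/\varrho(u')$. The contribution of $L_1$ to $Q(h)$ is
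\begin{equation}\label{eq:Q1}
\int M_*\Big(T_\alpha(F)-\iint b\,\cc^\alpha(r-1)F(u')\overline{F(u)}\,d\sigma\,d^\times u\Big)dv_*\,.
\end{equation}
By \eqref{eq:geom}, $r$ is a fixed power of
\[
\frac{\jp{v'}^2}{\cc^2\jp v^2}=1+\frac{\tan^2(\theta/2)\jp{v_*}^2+2\tan(\theta/2)\,|u|\,v_*\cdot\omega}{\jp v^2}\,.
\]
This quantity and its inverse are bounded by $C\jp{v_*}^C$. Taylor's formula gives
\begin{equation}\label{eq:r}
|r-1|\le C\theta\,\frac{\jp{v_*}^C}{\jp v}\,,\qquad\Big|\int(r-1)\,d\omega\Big|\le C\theta^2\,\frac{\jp{v_*}^C}{\jp v}\,.
\end{equation}
In the double integral of \eqref{eq:Q1}, write $F(u')=(F(u')-F(u))+F(u)$. We apply the Cauchy--Schwarz inequality to the first part, and the second bound in \eqref{eq:r} to the other. Since $\int b\,\theta^2d\sigma<\infty$, the double integral is at most
\[
\eps\,\Delta_\alpha(F)+C_\eps\jp{v_*}^C\int\jp v^{-1}|F|^2\,d^\times u\,.
\]
Because of the factor $\jp v^{-1}$, its contribution to \eqref{eq:Q1} is negligible.

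\medskip
\noindent\textbf{\# Step 3: The operator $L_2$.} Let $r_Y(v_*)$ be the supremum of $\varrho(u)/\varrho(\tilde u)$ over $|u|,|\tilde u|>Y$. Then $1\le r_Y\le C\jp{v_*}^C$, and $r_Y\to1$ pointwise as $Y\to\infty$. The invariance of $d^\times u$ gives
\[
\Big|\int(\cR_Yh)\,\overline h\,m\,dv\Big|\le\int M_*\,r_Y\iint b\,\sn^\alpha|F(u'')||F(u)|\,d\sigma\,d^\times u\,dv_*\le\nu_\alpha\int M_*\,r_Y|F|_\times^2\,dv_*\,.
\]
By H\"older's inequality, $\int M_*(r_Y-1)|v-v_*|^\gamma dv_*=o(1)\jp v^\gamma$ as $Y\to\infty$, uniformly in $v$. So the right-hand side above is at most $(\nu_\alpha+o(1))\,\mathbf n(h)$.

For fixed $Y$, the contribution of $\cN_Y$ is at most $\|\cN_Yh\|_{X_{\alpha+\gamma}}\|h\|_{X_\alpha}$. It is negligible by Lemma \ref{lem:L2}, since $\alpha>2s$.

\medskip
\noindent\textbf{\# Step 4: Coercivity.} We claim that $\Re(e^{i\vartheta}T_\alpha)\ge c_0\Re T_\alpha$ for $|\vartheta|\le\vartheta_0$, with a constant such that $c_0\mu_\alpha>\nu_\alpha$. In case (i) we take $c_0=1$. In case (ii) we pick $\delta\in(\pi s/2,\pi/2-\vartheta_0)$ and $c_0=\cos\vartheta_0-\sin\vartheta_0\tan\delta>0$. The claim then holds for large $\alpha$, by \eqref{eq:ImT}.

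We now combine \eqref{eq:ReT} with Steps 2 and 3. We choose $Y$ large, then $\eps$ small, then $K$ large and $\eps_0$ small. This gives
\[
\Re\Big[e^{i\vartheta}\Big(Q(h)+\int\left(K\one_{B_K}+V\right)|h|^2m\,dv\Big)\Big]\ge c\,(\mathbf d+\mathbf n)(h)\,.
\]
The same steps show that $|Q(h)|\le C(\mathbf d+\mathbf n)(h)$. By polarization, the sesquilinear form is continuous on the Hilbert completion $Z$ of $\mathcal C_c^\infty$ for $\mathbf d+\mathbf n$. The Lax--Milgram theorem gives a weak solution $\tilde g\in Z$, with norm at most $C\|f\|_{X_{\alpha+\gamma}}$.

\medskip
\noindent\textbf{\# Step 5: Identification of the solution.} We check that $\|h\|_D^2\le C(\mathbf d+\mathbf n)(h)$. By the symmetry between pre- and post-collisional velocities, it is enough to estimate the part of $\E_1(h)$ where $|v'|\le|v|$. There $r\le C$, and
\[
m(v)^{1/2}|u|^{(\gamma+3)/2}(h'-h)=\cc^\alpha r\left(F(u')-F(u)\right)+(\cc^\alpha r-1)F(u)\,.
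\]
The bound follows from \eqref{eq:r} and $M\le Cm$.

Hence a sequence of $\mathcal C_c^\infty$ which converges to $\tilde g$ in $Z$ converges in both $D$ and $X_\alpha$, to the same function. Using the test functions $\psi M/m$ with $\psi\in\mathcal C_c^\infty$, we see that this function solves the equation in $D$. By uniqueness it is $g$.
\end{proof}

\section{Fast particles and divergence}

\subsection{Exact growth of the profiles at large velocities.}

We first show that $L$ is compatible with weak limits at large scales.

\begin{lem}\label{lem:weak}
Let $\alpha>2$, and let $h\in D$ satisfy $\|h\|_{L^2(B_R)}\le CR^{\alpha+3/2}$ for $R\ge1$. Assume that $H^R(x)=R^{-\alpha}h(Rx)$ tends to $0$ weakly in $L^2_{\rm loc}(\R^3)$ as $R\to\infty$. Then, for every $\psi\in\mathcal C_c^\infty(\R^3\setminus\{0\})$,
\[
\lim_{R\to\infty}R^{-3-\gamma-\alpha}\int(Lh)(v)\,\psi(v/R)\,dv=0\,.
\]
\end{lem}

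\begin{proof}[\bf Proof of Lemma \ref{lem:weak}]
We write $L=\cN_1+L_1+\cR_1$. The contribution of $\cN_1$ tends to zero by Lemma \ref{lem:L2}, applied with $\eta<\beta<\gamma+\alpha$. For the other two, we set $x_*=v_*/R$ and $\tilde\psi(u)=|u|^{\gamma+3}\psi(x_*+u)$. Fix $\eps>0$ such that $\psi=0$ on $B_{2\eps}$. For $|x_*|\le\eps$, the function $\tilde\psi$ is smooth in $(u,x_*)$ and supported in a fixed annulus.

\medskip
\noindent\textbf{\# Step 1.} By duality, the contribution of $L_1$ is $\int H^R\,\Psi_R\,dx$, where
\[
\Psi_R(x)=\int M_*\Psi(x,v_*/R)\,dv_*\,,\qquad
\Psi(x,x_*)=|x-x_*|^{-3}\int b\,\big(U_\theta^*\tilde\psi-\tilde\psi\big)(x-x_*)\,d\sigma\,.
\]
The adjoint $U_\theta^*$ averages over the points of modulus $|u|/\cc$ which make an angle $\theta/2$ with $u$. A Taylor expansion to second order gives $|\Psi|\le C|x-x_*|^\gamma\jp{x_*}^2$, and $\Psi$ vanishes for $|x|\ge C\jp{x_*}$. It also shows that $x_*\mapsto\Psi(\cdot,x_*)$ is continuous for the uniform norm on $|x_*|\le\eps$.

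The region $|v_*|>\eps R$ contributes $O(e^{-cR^2\jp x^2})$ to $\Psi_R(x)$. Therefore $\Psi_R\to\Psi(\cdot,0)$ in $L^2$ with any polynomial weight. Since $H^R$ has uniform polynomial growth and tends weakly to $0$, we get $\int H^R\Psi_R\,dx\to0$.

\medskip
\noindent\textbf{\# Step 2.} The contribution of $\cR_1$ is $\iint M_*\,b\,I_R(v_*,\theta)\,d\sigma dv_*$, where
\[
I_R(v_*,\theta)=\iint\tilde\psi(u)\,H^R(x_*+u'')\,\one_{R|u''|>1}\,\frac{d\omega}{2\pi}\,d^\times u\,.
\]
Fix $(v_*,\theta)$. For large $R$ the indicator equals $1$ on the support of $\tilde\psi$. Then $I_R$ is the pairing of $H^R$ with a function which converges in $L^2$ and is supported in a fixed compact set. Thus $I_R\to0$.

It remains to dominate $I_R$. If $|v_*|\le\eps R$, then $|u''|$ is comparable to $\theta$, and $I_R=0$ unless $\theta\ge c/R$. In the latter case $|x_*|\le C\theta|v_*|$, and the invariance of $d^\times u$ gives
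\[
|I_R|\le C\theta^{-3/2}\|H^R\|_{L^2(B_{C\theta\jp{v_*}})}\le C\theta^\alpha\jp{v_*}^C\,.
\]
If $|v_*|>\eps R$, then $R$, $1/\theta$, $|u|$ and $1/|u''|$ are all at most $C\jp{v_*}$ on the domain of integration. So the same final bound holds with a larger $C$. As $\int b\,\theta^\alpha d\sigma<\infty$, dominated convergence applies.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:fast}]
\textbf{\# Step 1: The limit is finite.} We prove by induction that $\|h_n\|_{L^2(B_R)}\le C_nR^{\alpha_n+3/2}$ for $R\ge1$. This is true for $n=0$.

Let $n\ge1$, and choose $\eps>0$ with $\alpha_n-\eps>2$. Choose $K$ such that Proposition \ref{prop:resolvent}(i) applies to both values $\alpha=\alpha_n\pm\eps$. By \eqref{eq:rec} we have $(-L+K\one_{B_K})h_n=f$, where
\[
\|f\|_{L^2(B_R)}\le CR^{\alpha_{n-1}+1+3/2}=CR^{\alpha_n+\gamma+3/2}\,.
\]
Let $f_j$ be the restriction of $f$ to $\{2^j\le\jp v<2^{j+1}\}$, and let $g_j$ be the corresponding solution. By \eqref{eq:resolvent}, $h_n=\sum_{j\ge0} g_j$ and
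\[
\|g_j\|_{L^2(B_R)}\le CR^{\alpha+3/2}\,2^{j(\alpha_n-\alpha)}\,.
\]
We take $\alpha=\alpha_n-\eps$ when $2^j\le R$, and $\alpha=\alpha_n+\eps$ otherwise. Summing over $j$ completes the induction.

\medskip
\noindent\textbf{\# Step 2: The limit is positive.} By Step 1, the functions $H_n^R(x)=R^{-\alpha_n}h_n(Rx)$ are bounded in $L^2_{\rm loc}$. Testing \eqref{eq:rec} against $\psi(v/R)$, with $\psi\in\mathcal C_c^\infty(\R^3\setminus\{0\})$, gives
\[
\int x_1H_{n-1}^R\,\psi\,dx=-R^{-3-\gamma-\alpha_n}\int(Lh_n)(v)\,\psi(v/R)\,dv+O(1/R)\,.
\]
Suppose that $H_n^R\rightharpoonup0$ for some $n\ge1$. By Lemma \ref{lem:weak}, every weak limit point $H\in L^2_{\rm loc}$ of $H^R_{n-1}$ satisfies $x_1H=0$ almost everywhere. Hence $H_{n-1}^R\rightharpoonup0$ as well.

If the upper limit in the statement were zero, we would have $H_n^R\to0$ in $L^2_{\rm loc}$. Descending induction would give $H_0^R\rightharpoonup0$. This is false, because $H_0^R$ tends to a nonzero multiple of $|x|^2$.
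\end{proof}

\subsection{Upper bound for the profiles when the coefficients grow slowly.}

\begin{proof}[\bf Proof of Proposition \ref{prop:slow}]
\textbf{\# Step 1: Parameters.} The two assumptions of Theorem \ref{thm:main} say that $a>\max(0,-\gamma/4)$. Increasing $a'$ if necessary, we may suppose that
\begin{equation}\label{eq:aprime}
\max(0,-\gamma/4)<a'<a\,.
\end{equation}
Since $\eta\ge\gamma$, Lemma \ref{lem:profiles} applies. So $\|h_n\|_\eta+|\lambda_n|\le C_1^{n+1}n!^{\,a'}$ for some $C_1\ge1$, with $\lambda_0=0$.

We have $2a'+2s<1-\gamma$. Hence we can choose $\delta\in(\pi s/2,\pi/2)$ such that
\[
\tau:=2a'+\frac{4\delta}\pi<1-\gamma\,.
\]
We fix $\alpha$, $K$ and $\eps_0$ as in Proposition \ref{prop:resolvent}(ii), with $\vartheta_0=\pi/2-\delta$.

\medskip
\noindent\textbf{\# Step 2: Truncation of the series.} Let $N$ be a large integer. We set
\[
R=\sqrt N\,,\qquad \rho=\sqrt N\log N\,,\qquad r_N=\frac1{eC_1N^{a'}}\,,\qquad
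G_N(z)=\sum_{n\le N}h_nz^n\,,\qquad \Lambda_N(z)=\sum_{n\le N}\lambda_nz^n\,.
\]
For $|z|\le r_N$ and $n\le N$ we have $|z|^n(\|h_n\|_\eta+|\lambda_n|)\le C_1e^{-n}$. Also $n!\le2N^{n-2}$ for $2\le n\le N$. Consequently, with constants independent of $N$,
\begin{equation}\label{eq:GN}
\|G_N(z)\|_\eta\le C\,,\qquad|\Lambda_N(z)-\lambda_1z|\le C|z|^2\,.
\end{equation}
Let $V=(\Lambda_N(z)-zv_1)\one_{|v|\le\rho}$. By \eqref{eq:rec},
\begin{equation}\label{eq:approx}
\left(-L+K\one_{B_K}+V\right)G_N=K\one_{B_K}G_N+f_N\,,
\end{equation}
where
\[
f_N=-z^{N+1}v_1h_N+\sum_{j,n\le N,\ j+n>N}\lambda_jh_nz^{j+n}-\one_{|v|>\rho}\left(\Lambda_N-zv_1\right)G_N\,.
\]
For large $N$ and all $n\le N$, \eqref{eq:tail} gives $\|\one_{|v|>\rho}\jp vh_n\|_{-\eta}\le e^{-N}$. On the other hand, $\|\one_{|v|\le\rho}\jp vh_n\|_{-\eta}\le\jp\rho^{1-\eta}\|h_n\|_\eta$. It follows that $\|f_N\|_{-\eta}\le N^Ce^{-N}$.

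\medskip
\noindent\textbf{\# Step 3: Away from the real axis.} Assume that $0<|z|\le r_N$ and $\delta\le|\arg z|\le\pi-\delta$. There exists $|\vartheta|\le\vartheta_0$ such that $e^{i\vartheta}z$ is purely imaginary. As $\lambda_1-v_1$ is real, \eqref{eq:GN} gives
\[
\Re\left(e^{i\vartheta}V\right)\ge-CN^{-2a'}\one_{|v|\le\rho}\ge-\eps_0\jp v^\gamma
\]
for large $N$, by \eqref{eq:aprime}. We apply Proposition \ref{prop:resolvent} separately to the two source terms in \eqref{eq:approx}. This gives $G_N=g_1+g_2$, with $\|g_1\|_{X_\alpha}\le C$ and $\|g_2\|_\eta\le CN^Ce^{-N}$.

Removing the Gaussian weight on $B_R$ costs a factor $N^Ce^{N/4}$. Hence
\begin{equation}\label{eq:good}
\|G_N(z)\|_{L^2(B_R)}\le C_2R^{\alpha+3/2}\,,
\end{equation}
with $C_2\ge1$. For the same reason, \eqref{eq:GN} gives $\|G_N(z)\|_{L^2(B_R)}\le e^N$ on the whole disc $|z|\le r_N$.

\medskip
\noindent\textbf{\# Step 4: Near the real axis.} The function
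\[
S(z)=\log\|G_N(z)\|_{L^2(B_R)}-\log\big(C_2R^{\alpha+3/2}\big)
\]
is subharmonic. Consider the sector $\{|z|\le r_N,\ |\arg z|\le\delta\}$. We have $S\le0$ on its sides and $S\le N$ on its arc. The map $w=(z/r_N)^{\pi/(2\delta)}$ sends the sector onto a half-disc, where the harmonic measure of the arc is at most $4|w|/\pi$. Therefore
\[
S(z)\le\frac4\pi\,N\left(\frac{|z|}{r_N}\right)^{\pi/(2\delta)}\,.
\]
The same bound holds in the opposite sector.

Thus \eqref{eq:good} holds, with a larger constant, on the full disc of radius $r_NN^{-2\delta/\pi}=(eC_1)^{-1}R^{-\tau}$. Cauchy's inequality gives, for $n\le N$,
\[
\|h_n\|_{L^2(B_R)}\le C(eC_1)^nR^{\alpha+n\tau+3/2}\,.
\]
For fixed $n$, this holds for $R=\sqrt N$ and all large $N$. The left-hand side is nondecreasing in $R$, so the conclusion follows for all $R\ge1$.
\end{proof}

\subsection{Proof of the divergence.}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
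For $a'\ge0$, let $\mathcal G_{a'}$ be the set of formal series whose coefficients are bounded by $C^{n+1}n!^{\,a'}$ for some $C$.

Each dispersion relation belongs to $\mathcal G_a$, by Proposition \ref{prop:upper}. Suppose that one of them belongs to $\mathcal G_{a'}$ with $a'<a$. Propositions \ref{prop:fast} and \ref{prop:slow} then give $2+n(1-\gamma)\le\alpha+n\tau$ for all $n$. This contradicts $\tau<1-\gamma$, and proves the statement on $\lambda_n$.

We turn to $A(z)=\sum A_nz^n$. The class $\mathcal G_{a'}$ is stable under multiplication and division by $z$. It is also stable under substitution into a function of several variables which is analytic near the constant terms. Indeed, the norm $\sum|c_n|t^n/n!^{\,a'}$ is submultiplicative, and it tends to $|c_0|$ as $t\to0$.

The coefficients in \eqref{eq:CE} are the unique solution of $\Phi(z)A(z)=(L+zv_1)\Phi(z)$ with $P\Phi(z)=\mathrm{Id}$, where $\Phi(z)=\sum\Phi_nz^n$. Let $\mathbf h(z)$ be the row formed by the three modes, and let $\Sigma(z)=P\mathbf h(z)$, seen as a $3\times3$ matrix. It is invertible at $z=0$. By uniqueness,
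\[
\Phi=\mathbf h\,\Sigma^{-1}\,,\qquad A=\Sigma\,\operatorname{diag}\big(\lambda^{(1)},\lambda^{(2)},\lambda^{(3)}\big)\,\Sigma^{-1}\,.
\]
Hence $A\in\mathcal G_a$, by Proposition \ref{prop:upper}.

Conversely, the eigenvalues of $A_1$ are simple. So each $\lambda^{(j)}(z)/z$ is an analytic function of the entries of $A(z)/z$. If $A$ belonged to $\mathcal G_{a'}$ with $a'<a$, so would the dispersion relations, and we have just excluded this.
\end{proof}

\section*{Appendix}

This Appendix contains the proofs of Lemmas \ref{lem:agmon} and \ref{lem:sector}.

\begin{proof}[\bf Proof of Lemma \ref{lem:agmon}]
The Lax--Milgram theorem on $D\cap\ker P$ gives the solution $h$, with $\|h\|_\eta\le C\|f\|_{-\eta}\le C\|Wf\|_{-\eta}$. By Fatou's lemma, we may assume that $\phi$ is constant outside a compact set. We may also assume that $f$ is real. Then $g=Wh$ and $W^2h$ belong to $D$, and
\[
\E_1(h,W^2h)=\E_1(g)-\iiint BMM_*\left[\cosh\big(\phi(|v'|^2)-\phi(|v|^2)\big)-1\right]g\,g'\,d\sigma dv_*dv\,.
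\]
Conservation of energy gives $|v'|^2-|v|^2=|v_*|^2-|v_*'|^2$ and $MM_*=\sqrt{MM'}\sqrt{M_*M_*'}$. For $\kappa_0\le1/8$ we have
\[
\sqrt{M_*M_*'}\left[\cosh\big(\kappa_0(|v_*|^2-|v_*'|^2)\big)-1\right]\le C\kappa_0^2\,M_*^{1/8}\min\left(1,|v_*'-v_*|^2\right).
\]
We use $2\sqrt{MM'}\,|gg'|\le Mg^2+M'g'^2$, the pre-post collisional symmetry, and \eqref{eq:angular}. They show that the triple integral is at most $C\kappa_0^2\|g\|_\eta^2$.

Proposition \ref{prop:coer} and \eqref{eq:L2} give $\E_1(g)\ge c\|g\|_\eta^2-C\|M^{\delta_0}g\|^2$. If $\kappa_0<\delta_0/8$, then $\|M^{\delta_0}g\|^2$ and $|\langle L_2h,W^2h\rangle|$ are both bounded by $C\|h\|_\eta^2$. Testing the equation against $W^2h$, we obtain
\[
(c-C\kappa_0^2)\|g\|_\eta^2\le\|Wf\|_{-\eta}\|g\|_\eta+C\|h\|_\eta^2\,.
\]
The Lemma follows for small $\kappa_0$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:sector}]
In the cutoff case, $|\mu(\zeta,l)-\int b\,d\sigma|\le\int b\,\cc^{\Re\zeta}d\sigma$, which tends to zero. From now on $s>0$.

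\medskip
\noindent\textbf{\# Step 1: A limiting integral.} Put $\cc=e^{-t}$. Then $b\,d\sigma$ becomes $\beta(t)\,t^{-1-s}dt$, where $\beta$ is bounded and has a positive limit $\beta_0$ at $t=0$. Moreover $(\theta/2)^2\sim2t$.

Take any sequence $(\zeta_n,l_n)$ with $\Re\zeta_n\to\infty$, and let $k_n=|\zeta_n|+l_n^2/2$. Along a subsequence, $\zeta_n/k_n\to\zeta$ and $l_n^2/(2k_n)\to q$, with $\Re\zeta\ge0$ and $|\zeta|+q=1$.

Recall that $|P_l(\cos\varphi)|\le1$ and $|1-P_l(\cos\varphi)|\le l^2\varphi^2$. By the Mehler--Heine formula, $P_l(\cos\varphi)-J_0(l\varphi)\to0$ when $\varphi\to0$ and $l\varphi$ stays bounded. Here $J_0$ is the Bessel function. We replace $t$ with $t/k_n$, and dominated convergence gives
\[
k_n^{-s}\mu(\zeta_n,l_n)\to\beta_0\,I(\zeta,q)\,,\qquad I(\zeta,q)=\int_0^\infty\left(1-e^{-\zeta t}J_0(2\sqrt{qt})\right)\frac{dt}{t^{1+s}}\,.
\]
The function $I$ is continuous, and $\Re I>0$. It is thus enough to prove that $|\arg I|\le\pi s/2$ when $\Re\zeta>0$ and $q>0$.

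Expanding $J_0$ in its power series, we find
\[
I(\zeta,q)=|\Gamma(-s)|\,\zeta^s\,\Theta(q/\zeta)\,,\qquad\Theta(x)=\sum_{k\ge0}\frac{\Gamma(k-s)}{\Gamma(-s)}\frac{(-x)^k}{k!^2}\,.
\]
A comparison of Taylor coefficients gives Euler's representation
\[
\Theta(x)=1+c_s\int_0^\infty(1-e^{-xt})\,\ell(t)\,dt\,,\qquad\ell(t)=\frac{(1-t)_+^s}{t^{1+s}}\,,\qquad c_s=\frac{\sin\pi s}\pi\,.
\]
In particular $\Re\Theta\ge1$ for $\Re x\ge0$. With $x=q/\zeta$ we have $\arg I=\arg\Theta(x)-s\arg x$. This is a bounded harmonic function of $x$ in the right half-plane, and it is odd under conjugation. By the maximum principle, it suffices to show that
\[
(\forall y>0)\qquad0\le\arg\Theta(iy)\le\pi s\,.
\]

\noindent\textbf{\# Step 2: The boundary values.} We have $\Im\Theta(iy)=c_s\int_0^\infty\sin(yt)\,\ell(t)\,dt\ge0$, because $\ell$ is nonincreasing. This is the lower bound. The upper bound is clear if $s\ge1/2$, so let $s<1/2$.

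If $y\le\pi$, then
\[
\Im\Theta(iy)\le y\,\Theta'(0)=sy\le\tan(\pi s)\,\Re\Theta(iy)\,.
\]

If $y>\pi$, we introduce $\ell_0(t)=t^{-1-s}-\ell(t)$. An integration by parts gives $\int_0^\infty\ell_0\,dt=\int_0^1t^{-s}(1-t)^{s-1}dt=1/c_s$. Hence
\[
\Theta(iy)=\frac{y^se^{i\pi s/2}}{\Gamma(1+s)}+c_s\int_0^\infty e^{-iyt}\,\ell_0(t)\,dt\,.
\]
We split $\ell_0=\ell_1+\ell_2$, with $\ell_1(t)=s(t^{-s}-1)_+$.

The function $\ell_1$ is integrable, convex and nonincreasing, so its cosine and sine transforms are nonnegative. Therefore $e^{-i\pi s}\int_0^\infty e^{-iyt}\ell_1\,dt$ has a nonpositive imaginary part.

The binomial series shows that $\ell_2$ increases from $s$ to $1$ on $(0,1)$. It then decreases to $0$. An integration by parts gives $|\int_0^\infty e^{-iyt}\ell_2\,dt|\le2/y$.

Since $y^s/\Gamma(1+s)\ge1$, we conclude that
\[
\Im\left(e^{-i\pi s}\Theta(iy)\right)\le-\sin\frac{\pi s}2+\frac{2\sin\pi s}{\pi^2}\le-\Big(1-\frac4{\pi^2}\Big)\sin\frac{\pi s}2<0\,.
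\]
As $\arg\Theta(iy)\in[0,\pi/2)$, this proves that $\arg\Theta(iy)\le\pi s$.
\end{proof}

\end{document}
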